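# Disentanglement time of excited atoms under low-energy scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a highly excited hydrogen atom can hold quantum information while its nucleus is hit by rare, soft, isotropic collisions. The full Coulomb evolution between collisions is included. Let $D$ be the momentum diffusion constant and $n$ the principal quantum number, in atomic units. Every state leaves its level at a rate of order $Dn^4$. We prove that entanglement lasts much longer and, as $n\to\infty$, ends sharply at $t_*=2/(Dn^3)$. Before $t_*$, a qubit stored in a circular state and its neighbour remains entangled with a partner. From $t_*$ on, no encoding does. Near a Kepler orbit of eccentricity $e$, the evolution converges in trace norm to an explicit two-mode Gaussian channel, whose disentanglement time is $t_*/\sqrt{1+4e^2}$. We evaluate $t_*$ for photons and for massive particles.

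## 1 Introduction

Rydberg atoms offer long lifetimes and a large internal state space, which makes them candidates for storing quantum information [1]. Quiñones and Varcoe [2] proposed that particles scattering on the nucleus set a fundamental limit to their coherence. They estimated the loss from an initial $s$ state by displacing its radial wave function and freezing the atom between collisions, and found a rate proportional to $n$.

Parts of this problem are well understood. A single recoil is described by Migdal's sudden approximation [3]. Noise-driven diffusion of Rydberg populations [4] and dephasing of particular wave packets [5] have long been studied. These results do not give a limit to coherence, because information can survive a change of level, as it does in codes that correct absorption and emission [6].

A limit valid for all encodings is the time at which the evolution breaks all entanglement with other systems. That time is known for simple qubit models and for Gaussian dynamics [7, 8], and general bounds exist in finite dimension [9]. For smooth anharmonic Hamiltonians there are rigorous quantum–classical correspondence theorems [10]. We know of no earlier determination of the disentanglement time of a Coulomb-bound electron, or of its scaling with $n$.

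Here we find this time, including its constant. We first describe the collisions and state the results. We then estimate their effect on a Rydberg shell. Finally we sum over many collisions and apply the result to photons and massive particles.

## 2 Decoherence by Recoil

We use atomic units with the reduced mass $\mu$. The Hamiltonian is $H=p^2/2-1/r$. Its shells have energies $E_m=-1/(2m^2)$ and projectors $P_m$, and $N=\sum_m mP_m$.

A sudden change $\mathbf v$ of the nuclear velocity acts on the centre of mass, which we trace out. It also multiplies the internal wave function by $e^{i\mathbf q\cdot\mathbf x}$, with $\mathbf q=-\mu\mathbf v$ [3]. This raises the mean energy of an eigenstate by $q^2/2$. The non-unitary displacement used in [2], which populates only lower levels, must therefore be replaced.

Let collisions occur at Poisson rate $\gamma$, with independent isotropic kicks $|\mathbf q|\le q_*$. Then

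$$\dot\rho=-i[H,\rho]+\mathcal K\rho,\qquad \mathcal K\rho=\gamma\left(\mathbb E\,e^{i\mathbf q\cdot\mathbf x}\rho\, e^{-i\mathbf q\cdot\mathbf x}-\rho\right).\tag{1}$$

Write $\Phi_t$ for the solution map, and set

$$D=\gamma\,\mathbb E q^2/3>0,\qquad s=Dn^3t .$$

We let $n\to\infty$ with soft and rare collisions:

$$n^5q_*^2\to0,\qquad n^5\gamma\to0.\tag{2}$$

The distribution of kick sizes is otherwise arbitrary.

We recall the structure of a shell [1, 11]. Let $\mathbf M=\frac12(\mathbf p\times\mathbf L-\mathbf L\times\mathbf p)-\mathbf x/r$ and $\mathbf A=N\mathbf M$. Shell $m$ is the product of two spins $\mathbf J^\pm=(\mathbf L\pm\mathbf A)/2$ of size $S=(m-1)/2$. On it $L^2+A^2=m^2-1$, and

$$P_m\mathbf xP_m=-\tfrac32m\mathbf A,\qquad P_mr^2P_m=\tfrac12m^2(5m^2+1-3L^2).\tag{3}$$

Consequently

$$\sum_iP_mx_i(1-P_m)x_iP_m=\tfrac14m^2(m^2+11+3L^2).\tag{4}$$

To leading order, every state thus leaves shell $n$ at a rate between $Dn^4/4$ and $Dn^4$.

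To describe the loss of information, fix an integer $K\ge0$. Consider any joint state of a finite-dimensional reference system and the shells $|m-n|\le K$, and apply $\Phi_t$ to the atom. Let $\Delta_n(s)$ be the supremum, over all references and initial states, of the trace-norm distance from the result to the separable states.

**Theorem 1.** *Assume (2). If $s\ge2$, then $\Delta_n(s)\to0$. If $0<s<2$, then*

$$\liminf_{n\to\infty}\Delta_n(s)\ge\frac{2(2-s)}{(2+s)^2}.$$

*This lower bound holds for a Bell pair whose atomic qubit is spanned by the states of shell $n$ with $\ell=n-1$ and magnetic quantum numbers $n-1$ and $n-2$.*

The proof rests on a description of the evolution near a Kepler orbit. An orbit is labelled by two unit vectors $\mathbf z^\pm=\mathbf j\pm\mathbf e$. We choose axes with $\mathbf e=(e,0,0)$ and $\mathbf j=(0,0,j)$, where $e^2+j^2=1$.

The Holstein–Primakoff isometry $I_m$ embeds shell $m$ in a two-mode Fock space, with occupation numbers $S-\mathbf z^\pm\cdot\mathbf J^\pm$. We call their sum $\hat\nu$. On each fixed Fock state,

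$$m^{-1/2}\left(jL_1-eA_3,\ L_2,\ jA_1-eL_3,\ A_2\right)\longrightarrow(R_1,R_2,R_3,R_4),\tag{5}$$

where $(R_1,R_2)$ and $(R_3,R_4)$ are independent canonical pairs. Let $\mathcal G_{e,s}$ displace each $R_a$ by an independent centred Gaussian of variance $sV_a$, with

$$(V_1,V_2,V_3,V_4)=\tfrac12\left(1,\ 1+4e^2,\ 5,\ 5-4e^2\right).\tag{6}$$

**Theorem 2.** *Assume (2), and let the state $\sigma$ be supported on finitely many Fock states. Uniformly in $0\le e\le1$ and in $s$ in compact subsets of $(0,\infty)$,*

$$\Big\|\Phi_t(I_n^\dagger\sigma I_n)-\sum_{m\ge1}g(m)\,I_m^\dagger\,\mathcal G_{e,s}(\sigma)\,I_m\Big\|_1\to0 .$$

*Here $g$ does not depend on $\sigma$. It is the law of a symmetric random walk started at $n$, with variance $ns$.*

A classical label accompanied by a Gaussian system also appears in local asymptotic normality [12], which suggested this form.

## 3 Size of the Perturbation

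Below, $C$ and $c$ denote positive constants independent of $n$, of the orbit and of the reference system.

The *window* consists of the shells $|m-n|\le n/2$. Its projector is $Q$, and $Q^\perp=1-Q$. We write $\Pi X=\sum P_mXP_m$, summed over the window. Shells with $|m-n|\le n/4$ are called *inner*.

The standard moments are $\langle r^k\rangle\le C_km^{2k}$, $\langle p^2\rangle=\langle r^{-1}\rangle=m^{-2}$ and $\langle r^{-2}\rangle\le2m^{-3}$ [11]. Combine them with $p^2\psi=(2E_m+2/r)\psi$, $\|p_ap_bf\|\le\|p^2f\|$ and $\|p_af\|^2\le\|f\|\|p^2f\|$. For $m$ in the window, any Cartesian components and each fixed $k\ge0$, this gives

$$\begin{gathered}\|x^kP_m\|\le Cn^{2k},\qquad\|x^kpP_m\|\le Cn^{2k-1},\\ \|xppP_m\|\le C,\qquad\|ppP_m\|+\|r^{-1}P_m\|\le Cn^{-3/2}.\end{gathered}\tag{7}$$

Inner shells are separated from $Q^\perp$ by an energy of at least $cn^{-2}$, so for them

$$\|Q^\perp ZP_m\|\le Cn^2\|[H,Z]P_m\|.\tag{8}$$

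In particular $\|Q^\perp xP_m\|\le Cn$.

### Changes of shell

The operator $n^{-4}\sum_iP_mx_iP_{m+k}x_iP_m$ is a rotational scalar. Call its eigenvalues $w_k(m,\ell)$, and set $w_k=0$ if $m+k$ is outside the window. Sums over $k$ exclude $k=0$.

On shell $m$ we have the sum rules $\sum_i x_i(H-E_m)x_i=3/2$ and $\sum_i x_i(H-E_m)^2x_i=m^{-2}$. In the window, $m^3(E_{m+k}-E_m)$ is comparable to $k$ and equals $k+O(k^2/n)$. With (8), it follows that

$$\sum_kk^2w_k\le C,\qquad\text{and on inner shells}\qquad\sum_kkw_k=O(1/n).\tag{9}$$

We need a uniform version of the correspondence between dipole elements and Fourier coefficients [13].

**Lemma 1.** *There are rates $c_k=c_{-k}\ge0$, depending on $e$, with $c_1\ge c$, $\sum k^2c_k=1$ and $c_k\le C|k|^{-10/3}$, such that*

$$\sum_kk^2|w_k(m,\ell)-c_k|\le Cn^{-\delta},\qquad\delta=1/144,$$

*whenever $|m-n|\le n^{3/4}$ and $|\ell-nj|\le n^{3/4}$.*

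*Proof.* The orbit with unit semimajor axis is $x_1+ix_2=\zeta(u)=\cos u-e+ij\sin u$. Its radius is $r=1-e\cos u$, and the time along it is $u-e\sin u$. Its Fourier coefficients

$$\zeta_k=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ik(u-e\sin u)}\,\zeta\, r\,du$$

are real. Put $c_k=(\zeta_k^2+\zeta_{-k}^2)/2$.

Parseval's identity and the virial theorem give $\sum k^2c_k=1$. Also $(\zeta_1+\zeta_{-1})/2=J_1'(e)\ge5/16$, where $J_1$ is the Bessel function, so $c_1\ge c$.

For the decay, write $2\pi ik\zeta_k=\int\zeta'e^{-ik(u-e\sin u)}du$. We have $|\zeta'|^2,\,r'^2\le2r$ and $r\ge cu^2$. The region $r\le\epsilon$ therefore contributes $O(\epsilon)$. Integration by parts bounds the rest by $C|k|^{-1}\epsilon^{-1/2}$. Taking $\epsilon=|k|^{-2/3}$ gives $|\zeta_k|\le C|k|^{-5/3}$.

The reduced radial eigenfunctions are $m^{-1}\phi_{m\ell}(r/m)$, where

$$\phi_{m\ell}(y)=\sqrt{\tfrac{(m-\ell-1)!}{(m+\ell)!}}\,(2y)^{\ell+1}e^{-y}L^{2\ell+1}_{m-\ell-1}(2y).$$

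At fixed $\ell$ these form an orthonormal basis of $L^2(dy/y)$. Let $G=y\partial_y$. Let $a_m=\frac12\sqrt{(m-\ell)(m+\ell+1)}$ for $m>\ell$, and $a_m=0$ otherwise. The Laguerre recurrences read

$$\begin{aligned}
y\phi_{m\ell}&=m\phi_{m\ell}-a_m\phi_{m+1,\ell}-a_{m-1}\phi_{m-1,\ell},\\
G\phi_{m\ell}&=a_m\phi_{m+1,\ell}-a_{m-1}\phi_{m-1,\ell},\\
2y\phi_{m,\ell-1}&=\sqrt{(m+\ell)(m+\ell+1)}\,\phi_{m+1,\ell}-2\sqrt{m^2-\ell^2}\,\phi_{m\ell}\\&\quad+\sqrt{(m-\ell)(m-\ell-1)}\,\phi_{m-1,\ell}.
\end{aligned}$$

The radial dipole integral from $(m,\ell-1)$ to $(m+k,\ell)$ is

$$\frac m{m+k}\left\langle e^{-\theta G}\phi_{m+k,\ell},\ y^2\phi_{m,\ell-1}\right\rangle,\qquad\theta=\ln(1+k/m).\tag{10}$$

Identify $\phi_{m+d,\ell}$ with $e^{idu}$, and extend $G$ by zero to the unused Fourier modes. Our hypotheses give $|2a_{m+d}/m-e|\le Cn^{-1/8}(1+|d|)$. Hence $m^{-2}y^2\phi_{m,\ell-1}=r\zeta+O(n^{-1/8})$. For $|k|\le k_0=n^{1/48}$ we also get

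$$\|(\theta G-ike\sin u)f\|\le C|k|n^{-1/8}(\|f\|+\|f'\|).$$

Both operators on the left generate unitary groups. Duhamel's formula therefore gives $e^{-\theta G}e^{iku}=e^{ik(u-e\sin u)}+O(k^2n^{-1/8})$. So (10) equals $m^2[\zeta_k+O(k^2n^{-1/8})]$.

Exchanging the two states covers transitions that lower $\ell$. With the angular factors,

$$w_k=\frac{(\ell+1)\zeta_k^2+\ell\,\zeta_{-k}^2}{2\ell+1}+O(k^2n^{-1/8})=c_k+O(k^2n^{-1/8}).$$

The last step uses $\zeta_k-\zeta_{-k}=O(j)$ and $j/(2\ell+1)=O(n^{-1/4})$.

The terms $|k|\le k_0$ thus contribute $O(n^{-1/48})$ to the sum in the lemma. They also exhaust both $\sum k^2c_k=1$ and the second sum rule, up to a fraction $O(k_0^{-1/3})=O(n^{-\delta})$. The remaining terms of both sums are nonnegative, so both tails are $O(n^{-\delta})$. ∎

Choosing $j=\min(1,\ell/n)$, we obtain for every $\ell$ and $|m-n|\le n^{3/4}$

$$\sum_{|k|>k_1}k^2w_k\le C\left(k_1^{-1/3}+n^{-\delta}\right).\tag{11}$$

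### Changes of shape and orientation

Fix $\xi\in\mathbb R^4$, on which constants may now depend. Define

$$\boldsymbol\alpha=(j\xi_1,\xi_2,-e\xi_3),\qquad\boldsymbol\beta=(j\xi_3,\xi_4,-e\xi_1),\qquad b=\boldsymbol\beta\cdot\mathbf e,\qquad V=\sum_aV_a\xi_a^2,$$

$$B=\boldsymbol\alpha\cdot\mathbf L+n\boldsymbol\beta\cdot\mathbf M,\qquad Y_i=in^{-2}[B,x_i].$$

Each $Y_i$ is a combination of terms $n^{-2}x$, $n^{-1}xp$ and $n^{-1}$. The commutator $[M,xp]$ consists of terms $xpp$, $p$ and bounded functions. The commutator $[H,xp]$ consists of terms $pp$ and functions bounded by $1/r$. By (7) and (8),

$$\|Y_iP_m\|+\|[B,Y_i]P_m\|\le C,\qquad\text{and on inner shells}\quad\|Q^\perp Y_iP_m\|\le Cn^{-1/2}.\tag{12}$$

We measure distance from the orbit by

$$F=n^6(H-E_n)^2+|\mathbf L-n\mathbf j|^2+n^2|\mathbf M-\mathbf e|^2 .$$

**Lemma 2.** *Let $\Sigma=\sum_i\Pi(Y_iQY_i)$ and $\Theta=n\sum_i\Pi(p_iQY_i)$. Let $\chi$ project onto $F\le n^{3/2}$ within the window. Then, uniformly in $e$,*

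$$\|\chi(\Sigma-V-b^2)\chi\|\to0,\qquad\|\chi(\Theta+b)\chi\|\to0.$$

*Proof.* All these operators preserve shells, and a norm is at most twice the numerical radius. It suffices to treat expectations in unit vectors $\psi_n=\chi\psi_n$, each in a single shell, along sequences on which $e$ converges. By (12) we may omit the middle $Q$.

Use the variables $\mathbf x/n^2$ and $n\mathbf p$, for which Planck's constant is $1/n$. A subsequence has a semiclassical measure. We use two standard local properties of such measures [14]. They are supported where the symbol of any approximately satisfied equation vanishes, and for eigenfunctions they are invariant under the Hamiltonian vector field.

The moments of $r^2$, $p^2$ and $1/r$ show that the measure has mass one, with none at $\mathbf x=0$. It is supported where $H=-\frac12$, $\mathbf L=\mathbf j$ and $\mathbf M=\mathbf e$. Away from the origin this set is a single trajectory, also when $e=1$. Invariance makes the measure the time average $r\,du/2\pi$, denoted by a bar.

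By (7), $n^{-2}xY_i\psi_n$ and $npY_i\psi_n$ are bounded, so phase-space cutoffs can be removed. The expectations of $\Sigma$ and $\Theta$ therefore tend to $\overline{|\mathbf Y|^2}$ and $\overline{\mathbf p\cdot\mathbf Y}$, where

$$\mathbf Y=\boldsymbol\alpha\times\mathbf x+2(\boldsymbol\beta\cdot\mathbf x)\mathbf p-(\mathbf x\cdot\mathbf p)\boldsymbol\beta-(\boldsymbol\beta\cdot\mathbf p)\mathbf x=\sum_a\xi_a\mathbf Y^{(a)} .$$

On the orbit $\mathbf p=(-\sin u,\,j\cos u,\,0)/r$, and

$$\begin{aligned}
\mathbf Y^{(1)}&=(0,0,\sin u),&\mathbf Y^{(3)}&=(-x_1x_2/r,\ j^2+x_1^2/r,\ 0),\\
\mathbf Y^{(2)}&=(0,0,-x_1),&\mathbf Y^{(4)}&=(x_2p_1-j,\ -x_1p_1,\ 0).
\end{aligned}$$

Their squares, in the order $a=1,\dots,4$, are

$$\sin^2u,\qquad x_1^2,\qquad x_1^2+j^4+2j^2x_1^2/r,\qquad j^2+\sin^2u+2j^2\sin^2u/r .$$

Use $\overline{x_1^2}=\frac12+2e^2$, $\overline{x_1^2/r}=\frac12+e^2$ and $\overline{\sin^2u}=\overline{\sin^2u/r}=\frac12$. The four averages are $V_1$, $V_2$, $V_3+j^2e^2$ and $V_4$. Mixed products vanish or are odd in $u$. Thus $\overline{|\mathbf Y|^2}=V+b^2$.

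For the same reason only $\mathbf p\cdot\mathbf Y^{(3)}=j^2p_2+jx_1/r$ contributes to $\overline{\mathbf p\cdot\mathbf Y}$. Its average is $-je$, so $\overline{\mathbf p\cdot\mathbf Y}=-b$. ∎

## 4 Temporal Evolution

### 4.1 Averaging over the orbital motion

Let $\mathcal DX=-\frac12\sum_i[x_i,[x_i,X]]$. Then

$$\mathcal D(XZ)=(\mathcal DX)Z+X\mathcal DZ-\sum_i[x_i,X][x_i,Z],\tag{13}$$

and $\mathcal DH=\frac32$, $\mathcal D\mathbf L=0$, $\mathcal D\mathbf M=2\mathbf x$.

On block-diagonal operators in the window, put $\mathcal L=n^{-4}\Pi\mathcal D$. This generator is its own dual under the trace. The semigroup $T_\tau=e^{\tau\mathcal L}$ is completely positive and loses probability at the rate

$$\kappa=n^{-4}\sum_i\Pi(x_iQ^\perp x_i).$$

We write $\tau=Dn^4t$ and $\rho_\tau=T_\tau\rho_0$, so the final time is $\tau=ns$. The next three lemmas hold unchanged with a reference system attached.

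**Lemma 3.** *For a state $\rho_0$ in shell $n$ and $\tau\le ns$,*

$$1-\operatorname{Tr}\rho_\tau\le C/n,\qquad\operatorname{Tr}\rho_\tau(N-n)^2\le Cn,\qquad\operatorname{Tr}\rho_\tau F\le\operatorname{Tr}\rho_0F+Cn .$$

*Proof.* Let $Z$ be one of the seven operators whose squares make up $F$. On each shell of the window, (7) gives $Z=O(n)$, $\mathcal DZ=O(n^3)$ and $[x,Z]=O(n^2)$. Since $Z$ commutes with $Q$, (13) yields

$$\mathcal L(QZ^2)+n^{-4}\sum_i\Pi(x_iZQ^\perp Zx_i)=n^{-4}\Pi\mathcal D(Z^2)\le C .$$

The second term on the left is nonnegative. For $Z=n^3(H-E_n)$ it is at least $cn^2\kappa$. Take the expectation in $\rho_\tau$ and integrate. ∎

In particular, the shells that are not inner carry weight $O(1/n)$.

**Lemma 4.** *For a state $\rho_0$ in shell $n$,*

$$\|\Phi_t\rho_0-T_{ns}\rho_0\|_1\le C\left(n^{-1}+n^5q_*^2+n^5\gamma\right).$$

*Proof.* Expand $\mathcal K\rho_\tau$ to fourth order in $\mathbf q$. Odd orders vanish, and (7) gives $\|\mathcal K\rho_\tau-D\mathcal D\rho_\tau\|_1\le CDq_*^2n^8$.

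Write $X=\mathcal D\rho_\tau=\Pi X+Q^\perp XQ^\perp+X'$. The middle term is positive, with trace $n^4\operatorname{Tr}\kappa\rho_\tau$. The last term equals $i[H,U]$, where

$$U=-i\sum_{m\in\text{window}}\left[P_mX\frac{1-P_m}{E_m-H}+\frac{Q^\perp}{H-E_m}XP_m\right].$$

There are $O(n)$ terms, the gaps are at least $cn^{-3}$, and $\|X\|_1\le Cn^4$. So $\|U\|_1\le Cn^8$ and $\|dU/dt\|_1\le CDn^{12}$.

Insert $\rho_\tau+DU$ in (1). The terms $DX'$ cancel. Since $Dn^4\le\gamma$ for large $n$, the residual has trace norm at most

$$Dn^4\operatorname{Tr}\kappa\rho_\tau+CDn^8(q_*^2+\gamma).$$

The map $\Phi_t$ is a contraction, so we may integrate this bound up to $t=s/(Dn^3)$. Lemma 3 controls the first term. The endpoint corrections are $O(Dn^8)=O(\gamma n^4)$. ∎

**Lemma 5.** *Let $\eta=P_a\eta P_{a'}$, with $a\ne a'$ within $K$ of $n$ and $\|\eta\|_1\le1$. Then $\|\Phi_t\eta\|_1\to0$ uniformly in $\eta$, for every fixed $s>0$.*

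*Proof.* Let $\partial_\tau\eta_\tau=n^{-4}P_a(\mathcal D\eta_\tau)P_{a'}$. This is one block of a completely positive evolution on the two shells, with jump operators $n^{-2}\Pi x_i$. By (4) its loss rate is at least $1/5$ for large $n$. Hence $\|\eta_\tau\|_1\le e^{-\tau/5}$.

Fix $\tau_0$ and $K'>2K$. Shells $a,a'$ are separated by at least $cK'n^{-3}$ from the spectrum outside $|m-n|\le K'$. On them $[H,x]=O(1/n)$ and $[H,r^2]=O(n)$. Arguing as in (8), restricting $\mathcal D\eta_\tau$ to $|m-n|\le K'$ changes it by at most $Cn^4/K'$.

Each remaining block other than $(a,a')$ is detuned from $E_a-E_{a'}$ by at least $cn^{-4}$. This follows from $E_{n+k}=E_n+kn^{-3}-\frac32k^2n^{-4}+O(n^{-5})$. Dividing these blocks by their detunings gives a corrector, as in Lemma 4, of norm at most $C_{K'}Dn^8$. Comparison with $e^{-i(E_a-E_{a'})t}\eta_\tau$ at $t_0=\tau_0/(Dn^4)$ gives

$$\|\Phi_{t_0}\eta\|_1\le e^{-\tau_0/5}+C\tau_0/K'+C_{K'}(1+\tau_0)\,n^4(\gamma+q_*^2).$$

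The norm cannot grow afterwards. Let $n$, then $K'$, then $\tau_0$ tend to infinity. ∎

### 4.2 Evolution near a Kepler orbit

We now prove Theorem 2, working along sequences on which $e$ and $s>0$ converge. By Lemma 4 we may use $T_\tau$, with $\rho_0=I_n^\dagger\sigma I_n$.

For a spin $S$, a unit vector $\mathbf z$ and a number $a\ge0$,

$$|\mathbf J-a\mathbf z|^2=(a-S)^2+S+2a(S-\mathbf z\cdot\mathbf J).\tag{14}$$

Taking $a=S$ shows that $F\le Cn(1+\hat\nu)$ on shell $n$, and that $n\hat\nu\le C(F+1)$ on the window. Lemma 3 then gives, with $C$ depending on $\sigma$,

$$\operatorname{Tr}\rho_\tau F\le Cn,\qquad\operatorname{Tr}\rho_\tau\hat\nu\le C.\tag{15}$$

**Test operators.** Let $\Lambda h(m)=\sum_kc_k[h(m+k)-h(m)]$. Let $g$ be the law at time $ns$ of this walk started at $n$. For any $h$ on $\mathbb Z$ with $|h|\le1$, set

$$h_v=e^{v\Lambda}h,\qquad\omega=b/\sqrt n,\qquad f_v(m)=e^{i\omega(m-n)}h_v(m).$$

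On the window put $W=e^{iB/\sqrt n}$ and $X_v=f_v(N)W$.

Since $c_1\ge c$, the walk contains a simple random walk as an independent summand. Writing $\nabla$ for the forward difference, we therefore have for $0\le v\le ns$

$$\|\nabla f_v\|_\infty\le C(1+v)^{-1/2},\qquad\|\nabla^2f_v\|_\infty\le C(1+v)^{-1},\tag{16}$$

and likewise for $h_v$. We write $\simeq$ for equality up to operators $Z_v$ such that $\int_0^{ns}|\operatorname{Tr}\rho_{ns-v}Z_v|\,dv\to0$ uniformly in $h$. We claim that

$$\mathcal LX_v\simeq\partial_vX_v-\frac V{2n}X_v.\tag{17}$$

Let $\hat x_i=n^{-2}Qx_iQ$ and $\mathcal L_0=-\frac12\sum_i\Pi[\hat x_i,[\hat x_i,\cdot\,]]$, so that $\mathcal L=\mathcal L_0-\frac12\{\kappa,\cdot\}$. The loss $\kappa$ is $O(n^{-2})$ on inner shells and $O(1)$ on the others. Cauchy–Schwarz, applied shell by shell, gives

$$\|\kappa\rho_\tau\|_1\le Cn^{-1/2}(\operatorname{Tr}\kappa\rho_\tau)^{1/2}.$$

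By Lemma 3 its time integral is $O(n^{-1/2})$. Hence

$$\mathcal LX_v\simeq\big(\mathcal L_0f_v(N)\big)W+f_v(N)\mathcal L_0W-\sum_i\Pi\big([\hat x_i,f_v(N)][\hat x_i,W]\big).\tag{18}$$

By (9), (12) and (16), each term is $O((1+v)^{-1/2})$. Only the inner shells therefore matter.

**First term.** We have $\mathcal L_0f(N)=\sum_kw_k[f(N+k)-f(N)]$. Expand the bracket as $k\nabla f+O(k^2\|\nabla^2f\|_\infty)$. By (9), the difference from $\Lambda f_v$ is at most

$$Cn^{-1}(1+v)^{-1/2}+C(1+v)^{-1}\sum_kk^2|w_k-c_k| .$$

The sum is always bounded. By (15), Lemma 1 applies except on a set of $(m,\ell)$ of weight $O(n^{-1/2})$. By Cauchy–Schwarz, the integrated error is $O(n^{-\delta}\log n)$. So the first term is $\simeq(\Lambda f_v)(N)W$.

**Second term.** Put $W_\theta=e^{i\theta B}$ and $\hat Y_i=QY_iQ$. By (12), on each shell,

$$[\hat x_i,W_\theta]=-\theta\hat Y_iW_\theta+O(\theta^2).\tag{19}$$

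On inner shells, $\mathcal L_0B$ differs from $n^{-4}\Pi\mathcal DB=O(1/n)$ by $O(n^{-3/2})$. The product rule for $BW_\theta$ then gives

$$\partial_\theta\mathcal L_0W_\theta=iB\,\mathcal L_0W_\theta-\theta\,\Sigma W_\theta+O(\theta^2+1/n).$$

Integrate to $\theta=n^{-1/2}$, using $\|[B,\Sigma]\|\le C$. The result is $\mathcal L_0W=-\Sigma W/(2n)+O(n^{-3/2})$.

**Third term.** In $P_m[\hat x_i,f_v(N)]=P_m\hat x_i\,(f_v(N)-f_v(m))$, replace the bracket by $n^3(H-E_m)\nabla f_v(m)$. This produces $in\nabla f_v(m)P_mp_iQ$.

To bound the error for $|m-n|\le n^{3/4}$, split the jumps at a fixed $k_1$. By (11) and (16), its norm is at most

$$Ck_1(1+v)^{-1}+C(1+v)^{-1/2}\big(k_1^{-1/6}+o(1)\big).$$

On the other shells it is $O((1+v)^{-1/2})$, and they have weight $O(n^{-1/2})$. Multiplying by (19) and integrating gives $Ck_1^{-1/6}+o(1)$. As $k_1$ is arbitrary, the third term of (18), including its sign, is $\simeq in^{-1/2}\nabla f_v(N)\,\Theta W$.

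**Sum of the terms.** The components of $\mathbf L$ and $n\mathbf M$ have commutators $O(\sqrt n)$ with $W$, so $W^\dagger FW\le2F+Cn$. By (15), both $\rho_\tau$ and $W\rho_\tau W^\dagger$ have weight $O(n^{-1/2})$ outside $\chi$. The coefficients of $\Sigma$ and $\Theta$ have bounded time integrals. Lemma 2 therefore gives

$$\mathcal LX_v\simeq\Big[\Lambda f_v-i\omega\nabla f_v-\Big(\frac{\omega^2}2+\frac V{2n}\Big)f_v\Big](N)\,W .$$

Use $c_k=c_{-k}$ and $\sum k^2c_k=1$, and split the jumps as before. Up to errors whose time integrals vanish,

$$\begin{aligned}e^{-i\omega(m-n)}\Lambda f_v&=\Lambda h_v+i\omega\nabla h_v-\tfrac12\omega^2h_v,\\ -i\omega\, e^{-i\omega(m-n)}\nabla f_v&=-i\omega\nabla h_v+\omega^2h_v .\end{aligned}$$

The terms in $\omega$ and $\omega^2$ cancel, which proves (17).

**Convergence in norm.** By (17), $e^{-vV/2n}\operatorname{Tr}\rho_{ns-v}X_v$ changes by $o(1)$ between $v=0$ and $v=ns$. Taking the supremum over $h$ gives

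$$\sum_m\Big|\operatorname{Tr}\big(\rho_{ns}P_m\widetilde W\big)-g(m)\,e^{-sV/2}\operatorname{Tr}\rho_0W\Big|\to0,\qquad\widetilde W=e^{i\omega(N-n)}W.\tag{20}$$

On shell $m$ the generator of $\widetilde W$ is

$$n^{-1/2}\left[\boldsymbol\alpha\cdot\mathbf L+\boldsymbol\beta\cdot\mathbf A-(m-n)\,\boldsymbol\beta\cdot(\mathbf M-\mathbf e)\right].$$

On a fixed Fock state $\mathbf M-\mathbf e=O(n^{-1/2})$. For $|m-n|\le n^{3/4}$ the generator thus tends to $\xi\cdot R$ on a core, by (5). Hence $I_m\widetilde WI_m^\dagger\to e^{i\xi\cdot R}$ strongly.

Equation (20) with $\xi=0$ says that the shell distribution approaches $g$. For general $\xi$ it says that the characteristic function conditional on $m$ approaches $e^{-sV/2}\operatorname{Tr}\sigma e^{i\xi\cdot R}$ in probability. This is the characteristic function of $\mathcal G_{e,s}(\sigma)$.

By (15), the conditional states lie, with probability arbitrarily close to one, in a set of bounded mean $\hat\nu$. Such a set is compact in trace norm. On it the strong convergence above is uniform, and finitely many values of $\xi$ determine a state to any given accuracy. The conditional states therefore converge in trace norm, in probability. This proves Theorem 2. ∎

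### 4.3 Disentanglement of arbitrary states

A one-mode Gaussian displacement channel breaks entanglement exactly when the product of its two added variances is at least one [8]. By (6), the products for our two modes are

$$\tfrac14s^2(1+4e^2)\qquad\text{and}\qquad\tfrac54s^2(5-4e^2).$$

The first never exceeds the second. Thus $\mathcal G_{e,s}$ breaks entanglement exactly when

$$s\ge\frac2{\sqrt{1+4e^2}}.\tag{21}$$

**Survival for $s<2$.** At $e=0$, the qubit of Theorem 1 consists of zero or one quantum in the mode $(R_1,R_2)$. Start from $(|00\rangle+|11\rangle)/\sqrt2$. At time $t$, measure $m$, apply $I_m$ and discard the other mode. These operations are local.

By Theorem 2, the limiting channel adds $\bar n=s/2$ quanta of noise. Gaussian integration gives

$$\langle1|\mathcal G(|0\rangle\langle0|)|1\rangle=\langle0|\mathcal G(|1\rangle\langle1|)|0\rangle=\frac{\bar n}{(1+\bar n)^2},\qquad\langle0|\mathcal G(|0\rangle\langle1|)|1\rangle=\frac1{(1+\bar n)^2}.$$

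The operator $|01\rangle\langle01|+|10\rangle\langle10|-|00\rangle\langle11|-|11\rangle\langle00|$ has norm one and is nonnegative on separable states. Its expectation tends to

$$\frac{\bar n-1}{(1+\bar n)^2}=-\frac{2(2-s)}{(2+s)^2}.$$

This proves the lower bound.

**Loss for $s\ge2$.** We must also exclude encodings spread over many orbits. The next lemma shows that the collisions erase the coherence between distant orbits. It adapts the semigroup interpolation of Bakry and Ledoux [15], together with the observation from quantum metrology that a generator in the span of the noise is hard to detect [16].

**Lemma 6.** *Let $X$ be Hermitian and block diagonal on the reference and the window, with $\|X\|\le1$. Let $J$ be a component of $\mathbf L$ or $n\mathbf M$. Then $\|P_n[J,T_{ns}X]P_n\|\le C\sqrt n$.*

*Proof.* Take any joint state $\rho_0$ in shell $n$. Put $X(\tau)=T_{ns-\tau}X$ and

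$$\varphi(\tau)=\operatorname{Tr}\rho_\tau[J,X(\tau)],\qquad\varepsilon(\tau)^2=n^{-4}\sum_i\big\|[x_i,X(\tau)]\sqrt{\rho_\tau}\big\|_2^2 .$$

By (13), $\varepsilon^2=\partial_\tau\operatorname{Tr}\rho_\tau X(\tau)^2$, so $\int_0^{ns}\varepsilon^2d\tau\le1$.

Apply (13) also to $JX$ and $XJ$. Since $\mathcal DJ=O(n^3)$ and $[x,J]=O(n^2)$ on each shell, Cauchy–Schwarz gives $|\varphi'|\le C/n+C\varepsilon$.

We next show that $|\varphi|\le Cn\varepsilon$. For $J=nM_a$, (3) gives

$$\varphi=-\tfrac23n\operatorname{Tr}\rho_\tau N^{-2}[x_a,X(\tau)].$$

For $\mathbf L$, use $\mathbf p=i[H,\mathbf x]$ and the fact that $\rho_\tau$ and $X(\tau)$ commute with $H$. For $a\ne i$ this gives

$$\operatorname{Tr}\rho_\tau[x_ap_i,X(\tau)]=\operatorname{Tr}\rho_\tau\big([x_a,X(\tau)]\,p_i-p_a[x_i,X(\tau)]\big).$$

Both expressions are $O(n\varepsilon)$ by Cauchy–Schwarz and (7). Finally,

$$|\varphi(0)|\le\frac1{ns}\int_0^{ns}|\varphi|\,d\tau+\int_0^{ns}|\varphi'|\,d\tau\le C\sqrt n .$$

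The commutator is anti-Hermitian and $\rho_0$ is arbitrary, so the norm bound follows. ∎

Now take any joint state in shell $n$ and fix $\lambda\ge1$. Before the evolution, measure the six components $J$ of $\mathbf J^\pm$ in turn, using the Kraus operators

$$(2\pi\lambda^2n)^{-1/4}\exp\left[-\frac{(J-y)^2}{4\lambda^2n}\right],\qquad y\in\mathbb R .$$

Averaged over its outcome, each measurement is a rotation $e^{i\theta J}$ by a Gaussian angle of variance $1/(4\lambda^2n)$. By Lemmas 4 and 6 and trace-norm duality, inserting these measurements changes the final state by at most $C/\lambda+o(1)$.

Just after a measurement, the mean of $(J-y)^2$ is $\lambda^2n$. Each later rotation moves $J$ by at most $n|\theta|$ in norm. If $\mathbf y^\pm$ are the two outcome vectors, the conditional states therefore satisfy

$$\mathbb E\,\big\langle|\mathbf J^\pm-\mathbf y^\pm|^2\big\rangle\le C\lambda^2n .$$

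Choose the orbit $\mathbf z^\pm=\mathbf y^\pm/|\mathbf y^\pm|$. The right side of (14) is at least $S(S-\mathbf z\cdot\mathbf J)/8$, as one sees by separating the cases $a\ge S/2$ and $a<S/2$. Hence $\mathbb E\langle\hat\nu\rangle\le C\lambda^2$.

Project each conditional state onto $\hat\nu\le\nu_0$ and normalize it. On average this changes it by at most $C\lambda/\sqrt{\nu_0}$ in trace norm. The atomic inputs now lie in a fixed finite-dimensional subspace of Fock space. By linearity, Theorem 2 holds there uniformly over inputs, references and orbits.

For $s\ge2$, every $\mathcal G_{e,s}$ breaks entanglement by (21). Mixtures of separable states are separable. The original output is therefore within

$$C/\lambda+C\lambda/\sqrt{\nu_0}+o(1)$$

of a separable state, uniformly in the input. Let $n$, then $\nu_0$, then $\lambda$ tend to infinity.

For an input on the shells $|m-n|\le K$, Lemma 5 removes the finitely many off-diagonal blocks. Each diagonal block is covered by the argument above, with $s$ replaced by $sm^3/n^3\to s$, since $\mathcal G_{e,s}$ is continuous in $s$ on finite-dimensional inputs. This completes the proof of Theorem 1. ∎

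In ordinary units, with the Bohr velocity $v_0=2.19\times10^6$ m/s and the mean square nuclear recoil $\langle v^2\rangle$,

$$t_*=\frac{6v_0^2}{\gamma\,n^3\langle v^2\rangle}.\tag{22}$$

Since $d\langle H\rangle/dt=3D/2$, this is the time in which the mean internal energy rises by three level spacings.

At $n=60$, conditions (2) ask for recoils well below 80 m/s and collision rates well below $5\times10^7\ \mathrm{s^{-1}}$. For recoils of 10 m/s, the leading-order formulas give about $1.1\times10^4$ collisions to leave a circular level and $1.3\times10^6$ to lose entanglement.

### 4.4 Photon scattering

Consider isotropic radiation of energy density $\eta_E$ and photon energy $E_{\rm ph}$, scattered with cross section $\sigma_N$ by a nucleus of mass $m_N$. The sudden approximation requires $E_{\rm ph}$ to be large compared with the transition energies involved.

The collision rate is $\gamma=\sigma_N\eta_Ec/E_{\rm ph}$, where $c$ is now the speed of light. Thomson scattering is forward–backward symmetric, so $\langle v^2\rangle=2(E_{\rm ph}/m_Nc)^2$. Equation (22) becomes

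$$t_*=\frac{3v_0^2m_N^2c}{n^3\sigma_N\eta_EE_{\rm ph}} .$$

This is the limit set by the nuclear channel considered in [2]. Photons also couple directly to the electron, and much more strongly.

### 4.5 Massive particle scattering

Consider an isotropic flux $F_p$ of neutral particles with mass $m_p\ll m_N$ and speed $v_p$, scattered in the $s$ wave. Their kinetic energy must be large compared with the transition energies. Their speed must also be large compared with the speed $v_0\sqrt{6/n^3}$ that a free atom acquires by $t_*$.

Then $\gamma=\sigma_NF_p$ and $\langle v^2\rangle=2(m_pv_p/m_N)^2$, so

$$t_*=\frac{3v_0^2m_N^2}{n^3\sigma_NF_p\,m_p^2v_p^2}.$$

Both $1/t_*$ and the rate of leaving the level are quadratic in the projectile momentum, whereas the estimate in [2] is linear. The sensitivity to very light dark matter suggested there does not follow from the recoil mechanism.

## 5 Conclusions

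Nuclear recoil empties a Rydberg level in a time of order $1/(Dn^4)$, but the shape and orientation of the orbit carry quantum information into the neighbouring shells. In the Rydberg limit these variables undergo the Gaussian noise (6). All entanglement is lost at $t_*=2/(Dn^3)$, which is $2n$ times the lifetime of a circular level. A qubit at the circular orbit attains this limit. No encoding in a bounded range of shells exceeds it, whatever recovery is applied at the end.

The theorems are asymptotic in $n$, and we have not derived an overall rate of convergence. They concern passive storage under Eq. (1). Radiative decay, fine structure, quantum defects and error correction during storage are not included.
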